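\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Qlbar}{\overline{\Q}_l}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem*{thmn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
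\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The Sato-Tate Conjecture in weights 2 and 3]{The Sato-Tate Conjecture in weights 2 and 3 via Dwork hypersurfaces of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Sato-Tate conjecture for non-CM newforms of weight 2 or 3. It uses only Dwork hypersurfaces of prime degree, for which the required monodromy and automorphy statements can be read off from the Fermat fibre.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an elliptic curve over $\Q$ without CM, the Sato-Tate conjecture predicts that the normalised Frobenius classes are equidistributed in $SU(2)$. It makes a similar prediction for any non-CM newform $f$ of weight at least $2$. In both cases the problem is to show that the symmetric power $L$-functions have neither zeros nor poles on the edge of the critical strip. By Brauer induction, it is enough that the symmetric powers of the associated Galois representation become automorphic over some Galois totally real field.

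Harris, Shepherd-Barron and Taylor \cite{HSBT} used this approach for elliptic curves with non-integral $j$-invariant. Gee \cite{Gee} treated newforms of weight $2$ or $3$ which are a twist of the Steinberg representation at some prime. He combined their results with a congruence to a Hilbert-Blumenthal abelian variety and with Hida theory on unitary groups. All weights $k\geq2$ were then treated in \cite{BLGHT}, and general potential automorphy theorems followed in \cite{BLGGT}. By a considerably longer argument, Newton and Thorne \cite{NT} have shown that the symmetric powers are automorphic over $\Q$ itself.

The shortest route to Gee's theorem that we know in the literature is to choose an ordinary prime, apply Theorems 3.1.2 and 2.4.1 of \cite{BLGGT} to the symmetric powers of even dimension, and reach the others by Rankin-Selberg theory. Apart from the automorphy lifting theorem, most of the work on this route lies in the study of the Dwork family
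$$x_1^p+\dots+x_p^p=p\,t\,x_1\cdots x_p$$
for general odd $p$, and especially of its monodromy modulo $l$. In \cite{HSBT} the monodromy is found from the Picard-Fuchs equation, the theorem of Beukers and Heckman on hypergeometric groups, and strong approximation. The later treatments in \cite{GHK} and \cite{BLGHT} use rigid local systems and classification theorems for finite linear groups.

Our observation is that it suffices to consider \emph{prime} $p$, and that this theory is then unnecessary. The relevant part of the cohomology has rank $p-1$, and at $t=0$ it is a line over the field $\Q(\zeta_p)$. Consequently the rotations of one nonzero vanishing cycle span it, and they can be arranged in a chain. Big monodromy then follows from the Picard-Lefschetz formula and a few lines of linear algebra. For the same reason the Galois representation at $t=0$ is induced from a single Jacobi sum character, so the family comes with a cuspidal automorphic member. We never need to look at $t=\infty$.

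To reach dimension $p-1$, we tensor the symmetric power with a representation induced from a Hecke character. The same step makes the Hodge-Tate weights consecutive, so no change of weight is needed. It also makes the representation symplectic, so odd and even symmetric powers are treated together, without Rankin-Selberg convolutions.

Like all known proofs, ours relies on an automorphy lifting theorem. We quote the ordinary one, due to Geraghty and Thorne, and apply it only between two representations of weight $0$. We quote no potential automorphy theorem, no case of symmetric power functoriality, and no earlier result on the monodromy of the Dwork family.

Much of the argument is inherited. Passing between two primes by means of Moret-Bailly's theorem is Taylor's method \cite{Tay}. It was first applied to the Dwork family in \cite{HSBT}, where the Fermat fibre is already used to control inertia. The tensor product trick is due to Harris \cite{Har}, and it is used in \cite{BLGHT} to fill gaps between Hodge-Tate weights. The automorphy of the Fermat fibre comes from Weil \cite{Wei}, and is pointed out for $p=5$ in \cite{Yam}. Primes congruent to $1$ modulo the degree are used to obtain ordinary fibres in \cite{ACa}. What we believe to be new is the reduction to prime degree, together with the use made of it in sections \ref{dwork} and \ref{weight0}.

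Section \ref{notation} states the general theorems that we quote, and section \ref{forms} finds ordinary primes for $f$. Section \ref{dwork} proves what we need about the Dwork family, and section \ref{weight0} deduces a potential automorphy theorem in dimension $p-1$. We apply it to symmetric powers in section \ref{dimension}, and obtain equidistribution in section \ref{satotate}.

To state the result, let $f$ be a cuspidal newform of weight $k$, level $N$ and nebentypus $\chi$, with Hecke eigenvalues $a_q$. Let $m$ be the order of $\chi$, and put $U(2)_m=\{x\in U(2):(\det x)^m=1\}$. By Deligne's bound, for each prime $q\nmid N$ there is a unique conjugacy class $x_q$ in $U(2)_m$ with characteristic polynomial
$$X^2-a_q\,q^{(1-k)/2}X+\chi(q).$$

\begin{thmn}
Suppose that $k=2$ or $3$ and that $f$ is not of CM type. Then the classes $x_q$ are equidistributed for the Haar probability measure of $U(2)_m$. In particular, this holds for every newform of weight $2$ or $3$ whose automorphic representation is a twist of the Steinberg representation at some finite place.
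\end{thmn}

\section{Notation and quoted results}\label{notation}

\subsection{}
We write $G_F$ for the absolute Galois group of $F$, and $\Ind_K^F$ for induction from $G_K$ to $G_F$. Frobenius elements are geometric. The $l$-adic cyclotomic character $\epsilon$ has Hodge-Tate weight $-1$. A bar over a representation denotes reduction modulo $l$, and $\iota$ denotes an isomorphism $\Qlbar\to\C$.

A Hecke character $\theta$ of an imaginary CM field $M$ is algebraic with \emph{weights} $(h_\tau)\in\Z^{\Hom(M,\C)}$ if $\theta_\infty(z)=\prod_\tau\tau(z)^{-h_\tau}$. Its values on the finite ideles then generate a number field $\Q(\theta)$, and $\iota$ determines an $l$-adic character $\theta_l$ of $G_M$. Suppose that $l$ splits completely in $M$ and in $\Q(\theta)$, and that $\theta$ is unramified above $l$. Then $\theta_l$ takes values in $\Z_l^\times$, and it equals $\epsilon^{-h_\tau}$ on the inertia group at the place defined by $\iota^{-1}\tau$.

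\subsection{}
Let $F$ be totally real or CM, and let $\pi$ be a regular algebraic, essentially (conjugate) self-dual, cuspidal automorphic representation of $\GL_n(\A_F)$. There is a semisimple representation $r_{l,\iota}(\pi)$ of $G_F$ whose Frobenius-semisimple Weil-Deligne representation at each finite $v\nmid l$ is $\iota^{-1}\rec(\pi_v\otimes|\det|^{(1-n)/2})$; see \cite[Theorem 2.1.1]{BLGGT}. A representation of $G_F$ is \emph{automorphic} if it is isomorphic over $\Qlbar$ to some $r_{l,\iota}(\pi)$.

The following standard facts, which rest on \cite{AC}, are Lemmas 2.2.1, 2.2.4 and 2.2.2 of \cite{BLGGT}.

\begin{prop}\label{basechange}
Let $K/F$ be a soluble Galois extension of number fields, each of which is totally real or CM.
\begin{enumerate}
\item Twisting by an algebraic character preserves automorphy.
\item If $s$ is an irreducible representation of $G_K$ and $\Ind_K^Fs$ is automorphic, then $s$ is automorphic.
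\item Let $F$ be totally real. Let $r$ be a representation of $G_F$ which is symplectic with totally odd multiplier, or orthogonal with totally even multiplier. If $r|_{G_K}$ is irreducible and automorphic, then $r$ is automorphic.
\end{enumerate}
\end{prop}

\begin{defn}
A $d$-dimensional $l$-adic representation of the Galois group of a finite extension of $\Q_l$ is \emph{ordinary of weight $0$} if it is conjugate to an upper triangular representation whose diagonal characters are unramified twists of $1,\epsilon^{-1},\dots,\epsilon^{1-d}$, in this order.

For $F$ totally real and $d$ even, a continuous representation $G_F\to\GSp_d(\Z_l)$ is \emph{ordinary of weight $0$} if it has this property at every $v|l$, is unramified almost everywhere, and has multiplier $\epsilon^{1-d}$.
\end{defn}

\begin{thm}[Geraghty, Thorne]\label{lifting}
Let $F$ be totally real and let $l>2d+2$. Let $r,r':G_F\to\GSp_d(\Z_l)$ be ordinary of weight $0$. Suppose that $\bar r\cong\bar r'$ and that $\bar r|_{G_{F(\zeta_l)}}$ is absolutely irreducible. If $r'\cong r_{l,\iota}(\pi)$ with $\pi$ unramified above $l$, then $r$ is automorphic.
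\end{thm}

This is a special case of \cite[Theorem 2.4.1]{BLGGT}, which records results of \cite{Ger} and \cite[Theorem 9.1]{Tho}. That theorem asks for $\pi$ to be $\iota$-ordinary. This is automatic when $\pi$ is unramified above $l$ and $r_{l,\iota}(\pi)$ is ordinary; see \cite[\S2.1]{BLGGT}.

We use the theorem of Moret-Bailly \cite{MB} in the following form, a special case of \cite[Proposition 2.1]{HSBT}.

\begin{prop}\label{moretbailly}
Let $X/\Q$ be a smooth geometrically connected curve with a real point, and let $L/\Q$ be a finite Galois extension. For each $l$ in a finite set $S$ of primes, let $\Omega_l\subset X(\Qlbar)$ be nonempty, open and $G_{\Q_l}$-stable. Then there are a totally real Galois number field $F$, linearly disjoint from $L$, and a point of $X(F)$ whose image under every embedding $F\to\Qlbar$ with $l\in S$ lies in $\Omega_l$.
\end{prop}

\section{Modular forms}\label{forms}

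\subsection{}
From now on $f$ is a non-CM newform of weight $k\in\{2,3\}$. Let $K_f\subset\C$ be its coefficient field, with ring of integers $\cO_f$. For each place $\lambda|l$ of $K_f$ we have Deligne's representation $\rho_\lambda:G_\Q\to\GL_2(\cO_{f,\lambda})$. It is unramified at each $q\nmid Nl$, with $\tr\rho_\lambda(\Frob_q)=a_q$. Its determinant is the odd character $\chi\epsilon^{1-k}$, and its Hodge-Tate weights are $0$ and $k-1$. We use two classical facts.
\begin{itemize}
\item[(a)] If $l\nmid N$ and $\lambda\nmid a_l$, then $\rho_\lambda|_{G_{\Q_l}}$ is upper triangular in some basis, and its diagonal characters are unramified twists of $1$ and $\epsilon^{1-k}$, in this order \cite[Theorem 2]{Wil}.
\item[(b)] For all but finitely many $\lambda$ of degree one, the image of $\bar\rho_\lambda$ contains $\SL_2(\F_l)$ \cite{Rib}.
\end{itemize}

The next lemma adapts an argument of Ogus \cite[VI, \S2]{DMOS}.

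\begin{lemma}\label{ordinaryprimes}
Let $E\supset K_f$ be a number field. There are infinitely many primes $l$ which split completely in $E$ and for which $\lambda\nmid a_l$ for some place $\lambda|l$ of $K_f$.
\end{lemma}

\begin{proof}
Enlarge $E$ so that it is Galois over $\Q$ and contains $\zeta_5$, and so that $\rho_\nu|_{G_E}$ is trivial modulo $5\cO_{f,\nu}$ for every $\nu|5$. If $l\nmid 5N$ splits completely in $E$, then $l\equiv1$ and $a_l\equiv2$ modulo $5\cO_f$.

Suppose that every $\lambda|l$ divides $a_l$. Then $b=a_l/l$ lies in $\cO_f$, and $b\equiv2$ modulo $5\cO_f$. Every conjugate of $b$ has absolute value at most $2l^{(k-3)/2}\leq2$. Thus every conjugate of the algebraic integer $(b-2)/5$ has absolute value less than $1$, and so $a_l=2l$.

If the lemma were false, the Chebotarev density theorem would therefore give $\tr\rho_\nu=2\epsilon^{-1}$ on $G_E$. This is impossible, because $0$ is a Hodge-Tate weight of $\rho_\nu$.
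\end{proof}

\section{The Dwork family in prime degree}\label{dwork}

\subsection{}
Fix a prime $p\geq5$, and put $d=p-1$. Let $Y_t\subset\mathbb{P}^{p-1}$ be the hypersurface of dimension $d-1$ defined by
$$P_t=x_1^p+\dots+x_p^p-p\,t\,x_1\cdots x_p .$$
At a singular point we have $x_i^p=t\,x_1\cdots x_p$ for every $i$. Hence no $x_i$ vanishes, and multiplying these equations gives $t^p=1$. So the family is smooth and projective over $U=\operatorname{Spec}\Z[1/p,t,(t^p-1)^{-1}]$.

The group $\widetilde H=\mu_p^p/\mu_p$ acts on $Y_0$ by scaling the coordinates. Its subgroup $H$, defined by $\prod\zeta_i=1$, acts on every fibre. For odd $l\neq p$ put
$$V_{l,t}=H^{d-1}(Y_{\bar t},\Z_l)^H,\qquad V=H^{d-1}(Y_0(\C),\Z[1/p])^H .$$
The cohomology of a smooth hypersurface is torsion-free, and the projector onto the $H$-invariants is Galois invariant. So the $V_{l,t}$ are the stalks of a lisse sheaf of free $\Z_l$-modules on $U[1/l]$. Poincar\'e duality gives it a perfect alternating pairing with values in $\Z_l(1-d)$. Its geometric monodromy is given by the action of $\pi_1(\C\setminus\mu_p,0)$ on $V\otimes\Z_l$.

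If $t$ is a point of $U[1/l]$ over a finite field, the characteristic polynomial of Frobenius on $V_{l,t}$ is rational and independent of $l$. Indeed, the trace of $\Frob^j$ on $V_{l,t}$ is the average over $h\in H$ of the traces of $h\Frob^j$ on $H^{d-1}$. These are computed by the Lefschetz formula, since the other cohomology groups are those of $\mathbb{P}^{d-1}$.

We recall the classical description of the Fermat fibre (\cite{Wei}, \cite[I, \S7]{DMOS}). The space $V\otimes\C$ is a sum of $d$ lines, on which $\widetilde H/H\cong\mu_p$ acts through its $d$ nontrivial characters. Their Hodge types are $(j,d-1-j)$ for $0\leq j\leq d-1$. The group $G_{\Q(\zeta_p)}$ acts on the corresponding $l$-adic lines by Jacobi sum Hecke characters. Since $p$ is prime, $G_\Q$ permutes the lines transitively. Therefore
\begin{equation}\label{fermat}
V_{l,0}\otimes\Qlbar\cong\Ind_{\Q(\zeta_p)}^{\Q}J_l ,
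\end{equation}
where $J$ is an algebraic Hecke character of $\Q(\zeta_p)$. It is unramified outside $p$, its weights are $0,1,\dots,d-1$ in some order, and $\Q(J)\subset\Q(\zeta_p)$.

\begin{lemma}\label{ordinaryfibres}
Let $l\equiv1\pmod p$, let $K/\Q_l$ be finite, and let $t\in K$ satisfy $|t|<1$. Then the representation $V_{l,t}$ of $G_K$ is ordinary of weight $0$.
\end{lemma}

\begin{proof}
By the crystalline comparison theorem \cite{Tsu}, $V_{l,t}[1/l]$ is crystalline, and its isocrystal $D$ is the $H$-invariant part of the crystalline cohomology of the special fibre. This special fibre is the same as for $t=0$. By \eqref{fermat}, $V_{l,0}|_{G_K}$ is a sum of unramified twists of $1,\dots,\epsilon^{1-d}$. So $D$ has slopes $0,\dots,d-1$. Hodge numbers are constant in the family, so the Hodge filtration also has jumps $0,\dots,d-1$.

Let $D_j\subset D$ be the part of slope less than $j$. Its Newton number is $0+1+\dots+(j-1)$. Its Hodge number is at least this, since $\dim D_j=j$, and weak admissibility of $D$ forces equality. Hence the $D_j$ come from a flag of subrepresentations. The graded pieces are crystalline $\Q_l$-valued characters of weights $0,\dots,d-1$, that is, unramified twists of $1,\dots,\epsilon^{1-d}$.
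\end{proof}

\subsection{}
For a vector $u$ in a symplectic space, write $T_u(x)=x+\pair xu u$. The next lemma is an easy case of known results on groups generated by transvections (see \cite{McL}), and we prove it directly.

\begin{lemma}\label{transvections}
Let $l$ be an odd prime. Suppose that the symplectic $\F_l$-vector space $\overline V$ is spanned by $u_0,\dots,u_e$, and that $\pair{u_i}{u_{i+1}}\neq0$ for $0\leq i<e$. Then the $T_{u_i}$ generate $\Sp(\overline V)$.
\end{lemma}

\begin{proof}
Let $G$ be the group they generate, and let $\Delta=\{u:T_u\in G\}$. This set is stable under $G$. It is also stable under scalars, because $T_{au}=T_u^{a^2}$. It has two further properties.
\begin{itemize}
\item[(i)] If $u,v\in\Delta$ and $\pair uv\neq0$, then $\Delta$ contains their span. Indeed, it contains $T_u^jv=v+j\pair vu u$ for all $j$.
\item[(ii)] If $u$, $z+u$ and $z-u$ lie in $\Delta$, then so does $z$. When $\pair zu\neq0$, this follows from (i). When $\pair zu=0$, we have $T_{z+u}T_{z-u}=T_z^2T_u^2$, and $T_z$ has odd order.
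\end{itemize}
Suppose that $\Delta$ contains the span of $u_0,\dots,u_i$. Let $y$ lie in this span, and put $v=u_{i+1}$. If $\pair vy\neq0$, then $v+y\in\Delta$ by (i). Otherwise $\pair v{y\pm u_i}\neq0$, so $v+y\pm u_i\in\Delta$ by (i), and $v+y\in\Delta$ by (ii). By induction $\Delta=\overline V$. So $G$ contains all symplectic transvections, and these generate $\Sp(\overline V)$.
\end{proof}

\begin{lemma}\label{nonconstant}
The action of $\pi_1(\C\setminus\mu_p,0)$ on $V$ is nontrivial.
\end{lemma}

\begin{proof}
Suppose that it is trivial, and take $l\nmid 6p$. Then $\pi_1(U_\Q)$ acts on our sheaf through $G_\Q$, so $V_{l,0}\cong V_{l,-1}$ as representations of $G_\Q$. Both $0$ and $-1$ reduce to points of $U(\F_3)$. Cubing fixes no nontrivial character of $H$, so $\Frob_3$ permutes the nontrivial $H$-isotypic parts of $H^{d-1}(Y_{\bar t},\Qlbar)$ without fixing any. Its trace on $H^{d-1}$ is therefore its trace on $V_{l,t}$. It follows that $P_0$ and $P_{-1}$ have the same number of zeros in $\F_3^p$.

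We count these zeros as in the Chevalley-Warning theorem. Their number is congruent to $-\sum_xP_t(x)^2$ modulo $3$. A monomial sums to zero over $\F_3^p$ unless all $p$ of its exponents are even and positive. The only such term of $P_t^2$ is $p^2t^2(x_1\cdots x_p)^2$, which sums to $-t^2$. So the number of zeros is congruent to $t^2$ modulo $3$, a contradiction.
\end{proof}

\begin{prop}\label{monodromy}
There is a constant $C_p\geq2d+2$ such that, for all distinct primes $l,l'>C_p$, the map
$$\pi_1(\C\setminus\mu_p,0)\to\Sp(V/lV)\times\Sp(V/l'V)$$
is surjective.
\end{prop}

\begin{proof}
The singular points of $Y_1$ form the $H$-orbit of $(1:\dots:1)$, which is free. In the chart $x_p=1$ the Hessian matrix at this point is $p(p\delta_{ij}-1)_{i,j<p}$, which is invertible. Also $\partial P_t/\partial t\neq0$ there. So the Picard-Lefschetz formula applies to the loop $\gamma_0$ which goes straight from $0$ towards $1$, circles it, and returns. If $\delta$ is one of the vanishing cycles, then $\gamma_0$ acts on $H^{d-1}(Y_0(\C))$ by $x\mapsto x\pm\sum_{h\in H}\pair x{h\delta}h\delta$. On $V$ this reads
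$$x\mapsto x\pm|H|\pair x{u_0}u_0,\qquad u_0=|H|^{-1}\sum_{h\in H}h\delta\in V .$$

Let $\zeta$ be a primitive $p$-th root of unity. The automorphism $x_1\mapsto\zeta^{-1}x_1$, $t\mapsto\zeta t$ of the family induces a symplectic automorphism $A$ of $V$. The rotated loops $\gamma_i=\zeta^i\gamma_0$, for $i\in\Z/p$, generate the fundamental group. The loop $\gamma_i$ acts by the formula above, with $u_i=A^iu_0$ in place of $u_0$. By Lemma \ref{nonconstant}, $u_0\neq0$.

We now use twice that $p$ is prime. First, by the description of the Fermat fibre, the characteristic polynomial of $A$ is $1+X+\dots+X^{p-1}$. This is irreducible over $\Q$, so the $u_i$ span $V\otimes\Q$. In particular $\pair{u_0}{u_j}\neq0$ for some $j\neq0$. Second, $\zeta^j$ is again a primitive $p$-th root of unity, so we may assume that $j=1$. Then $\pair{u_i}{u_{i+1}}=\pair{u_0}{u_1}\neq0$ for all $i$.

For all large $l$, the $u_i$ therefore satisfy the hypotheses of Lemma \ref{transvections} in $V/lV$. The element $\gamma_i^{l'}$ acts trivially on $V/l'V$, and acts on $V/lV$ as a generator of the cyclic group $\langle T_{u_i}\rangle$. So the image contains $\Sp(V/lV)\times1$, and by symmetry it contains the other factor.
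\end{proof}

\section{Potential automorphy in weight 0}\label{weight0}

\subsection{}
We will apply the following lemma to $J$ here, and to a second character in section \ref{dimension}.

\begin{lemma}\label{irreducible}
Let $M$ be an imaginary abelian number field. Let $\theta$ be an algebraic Hecke character of $M$ whose weights are distinct and lie in $[0,d-1]$. Suppose that $l>2d$ splits completely in $M$ and in $\Q(\theta)$, and that $\theta$ is unramified above $l$. Then $\Ind_M^\Q\bar\theta_l$ is absolutely irreducible on $G_{\Q(\zeta_l)}$.
\end{lemma}

\begin{proof}
We have $M\cap\Q(\zeta_l)=\Q$. By Mackey's criterion it is enough to show that the conjugates $\bar\theta_l^\sigma$, for $\sigma\in\Gal(M/\Q)$, are distinct on $G_{M(\zeta_l)}$. If $\bar\theta_l^\sigma/\bar\theta_l$ is trivial on this group, it is a power of $\bar\epsilon$. Restricting to the inertia groups above $l$, we see that the integers $h_{\tau\sigma}-h_\tau$ are all congruent modulo $l-1$. They lie in $[1-d,d-1]$, so they are equal. Their sum over $\tau$ is zero, so they vanish, and $\sigma=1$.
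\end{proof}

\begin{thm}\label{potential}
Let $p\geq5$ be prime, let $d=p-1$, and let $l>C_p$ be a prime with $l\equiv1\pmod p$. Let $r:G_\Q\to\GSp_d(\Z_l)$ be ordinary of weight $0$, with $\bar r|_{G_{\Q(\zeta_l)}}$ absolutely irreducible. Then for any finite Galois extension $L/\Q$ there is a totally real Galois number field $F$, linearly disjoint from $L$, such that $r|_{G_F}$ is automorphic.
\end{thm}

\begin{proof}
Choose a prime $l'\neq l$ with $l'>C_p$ and $l'\equiv1\pmod p$, and put $s=V_{l',0}$. By \eqref{fermat} and Lemma \ref{irreducible}, $\bar s$ is absolutely irreducible on $G_{\Q(\zeta_{l'})}$. Enlarge $L$ to contain $\zeta_{pll'}$ and the fields cut out by $\bar r$ and $\bar s$.

Let $X\to U_\Q$ be the finite \'etale cover whose points over $t$ are the pairs of symplectic isomorphisms
$$\overline V_{l,t}\cong\bar r,\qquad\overline V_{l',t}\cong\bar s .$$
It is geometrically connected by Proposition \ref{monodromy}. It also has a real point above $t=0$. For the second isomorphism we can take the identity. For the first, complex conjugation acts on each side as an involution with multiplier $-1$. The eigenspaces of such an involution are complementary Lagrangians, so some symplectic isomorphism matches them up.

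Apply Proposition \ref{moretbailly} with $S=\{l,l'\}$, imposing $|t|<1$ at both primes. We obtain a totally real Galois field $F$, linearly disjoint from $L$, and a point $t\in U(F)$ with $|t|_v<1$ for all $v|ll'$, such that
$$\overline V_{l,t}\cong\bar r|_{G_F},\qquad\overline V_{l',t}\cong\bar s|_{G_F}.$$
By linear disjointness, these are absolutely irreducible on $G_{F(\zeta_l)}$ and $G_{F(\zeta_{l'})}$ respectively. By Lemma \ref{ordinaryfibres}, the representations $s|_{G_F}$, $V_{l',t}$ and $V_{l,t}$ are ordinary of weight $0$.

The extension $F(\zeta_p)/F$ is cyclic of degree $d$. Let $\pi_0$ be the automorphic induction \cite[Ch.~3, \S6]{AC} of $J\circ\Nm_{F(\zeta_p)/\Q(\zeta_p)}$ to $\GL_d(\A_F)$, twisted by $|\det|^{(d-1)/2}$. It is cuspidal and regular algebraic, because $J$ has the distinct weights $0,\dots,d-1$. It is unramified above $l'$. By \eqref{fermat} it corresponds to $s|_{G_F}$, and so it is self-dual. Theorem \ref{lifting} at $l'$ now shows that $V_{l',t}$ is automorphic, attached to some $\pi$.

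Since $Y_t$ has good reduction above $l$, the representation $V_{l',t}$ is unramified there, and hence so is $\pi$. The irreducible representation $V_{l,t}$ has the same rational Frobenius polynomials as $V_{l',t}$ at almost all places, so $V_{l,t}\cong r_{l,\iota}(\pi)$ for any $\iota$. Theorem \ref{lifting} at $l$ shows that $r|_{G_F}$ is automorphic.
\end{proof}

\section{Changing dimension}\label{dimension}

\subsection{}
Fix $n\geq2$. Choose a prime $p\equiv1\pmod{2n}$, and write $d=p-1=ng$, so that $g$ is even. Put $w=d-1-(k-1)(n-1)$ and
$$B=\begin{cases}\{nj:0\leq j<g\}&\text{if }k=2,\\ \{2nj,\ 2nj+1:0\leq j<g/2\}&\text{if }k=3.\end{cases}$$
The set $B$ has $g$ elements, and $h\mapsto w-h$ is an involution of $B$ without fixed points. Moreover
\begin{equation}\label{tiling}
\{(k-1)i+h:0\leq i<n,\ h\in B\}=\{0,1,\dots,d-1\},
\end{equation}
with each value occurring once.

Let $M$ be an imaginary cyclic field of degree $g$, for instance the subfield of degree $g$ of $\Q(\zeta_q)$ for a prime $q\equiv g+1\pmod{2g}$. Write $M^+$ for its maximal real subfield, and $c$ for a complex conjugation. Choose a bijection $\tau\mapsto h_\tau$ from $\Hom(M,\C)$ to $B$ with $h_\tau+h_{\tau c}=w$. Let $\mu$ be the Hecke character $\chi^{1-n}|\cdot|^{-w}$ of $\Q$. The following lemma is standard.

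\begin{lemma}\label{character}
There is a Hecke character $\theta$ of $M$ with weights $(h_\tau)$ such that $\theta\theta^c=\mu\circ\Nm_{M/\Q}$.
\end{lemma}

\begin{proof}
Let $\omega$ be $\mu\circ\Nm_{M^+/\Q}$, multiplied if necessary by the quadratic character of $M/M^+$, so that $\omega_v(x)=x^{-w}$ at every real place $v$. In the idele class group $C_M$, the subgroups $M_\infty^\times$ and $C_{M^+}$ meet in $(M^+_\infty)^\times$. There $\omega$ agrees with $z\mapsto\prod\tau(z)^{-h_\tau}$, so the two define a character of $M_\infty^\times C_{M^+}$. Since $M_\infty^\times/(M_\infty^+)^\times$ is compact, this subgroup is closed and the character is continuous. It is $|\cdot|_M^{-w/2}$ times a unitary character, so by Pontryagin duality it extends to a character $\theta$ of $C_M$. Finally $\theta\theta^c=\omega\circ\Nm_{M/M^+}=\mu\circ\Nm_{M/\Q}$.
\end{proof}

\subsection{}
By Lemma \ref{ordinaryprimes} and fact (b) of section \ref{forms}, we can choose a prime $l>C_p$ and a place $\lambda|l$ of $K_f$ such that
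\begin{itemize}
\item $l$ splits completely in $K_f$, $M$, $\Q(\theta)$ and $\Q(\zeta_p)$;
\item $l\nmid N$, and $\theta$ is unramified above $l$;
\item $\lambda\nmid a_l$, and the image of $\bar\rho_\lambda$ contains $\SL_2(\F_l)$.
\end{itemize}
Choose $\iota$ inducing $\lambda$, and define representations of $G_\Q$ over $\Z_l$ by
$$W=\Sym^{n-1}\rho_\lambda,\qquad I=\Ind_M^\Q\theta_l,\qquad r=W\otimes I .$$

\begin{prop}\label{tensor}
The representation $r$ satisfies the hypotheses of Theorem \ref{potential}.
\end{prop}

\begin{proof}
We first construct the pairing. As $l>n$, the module $W$ has a perfect pairing of sign $(-1)^{n-1}$ and multiplier $(\det\rho_\lambda)^{n-1}$. The $l$-adic character attached to $\mu$ is $\mu_l=\epsilon^{1-d}(\det\rho_\lambda)^{1-n}$, so $\mu_l(c)=(-1)^n$. Realise $I$ as the functions $\phi:G_\Q\to\Z_l$ with $\phi(a\sigma)=\theta_l(a)\phi(\sigma)$ for $a\in G_M$, and put
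$$\pair\phi{\phi'}=\sum_{\sigma\in G_M\backslash G_\Q}\mu_l(\sigma)^{-1}\phi(\sigma)\phi'(c\sigma).$$
This is well defined by Lemma \ref{character}. It is perfect and has multiplier $\mu_l$, and replacing $\sigma$ by $c\sigma$ shows that its sign is $\mu_l(c)$. The product pairing on $r$ is therefore perfect and alternating, with multiplier $\epsilon^{1-d}$.

Since $l$ splits completely in $M$, the restriction $r|_{G_{\Q_l}}$ is a direct sum of unramified twists of the $W\otimes\epsilon^{-h}$, for $h\in B$. By fact (a), the summand indexed by $h$ has a stable flag whose successive quotients are unramified twists of $\epsilon^{-(k-1)i-h}$, for $i=0,\dots,n-1$. Merge these flags in increasing order of $(k-1)i+h$. By \eqref{tiling}, this shows that $r$ is ordinary of weight $0$.

Finally, let $\Gamma\subset G_{\Q(\zeta_l)}$ be the kernel of $\bar I\oplus\bar\epsilon$. As $G_\Q/\Gamma$ is soluble and $\SL_2(\F_l)$ is perfect, $\bar\rho_\lambda(\Gamma)$ contains $\SL_2(\F_l)$. Since $n\leq l$, the group $\Gamma$ acts absolutely irreducibly on $\overline W$. It acts trivially on $\bar I$. So over $\overline{\F}_l$, every $G_{\Q(\zeta_l)}$-submodule of $\bar r$ has the form $\overline W\otimes I'$ for a $G_{\Q(\zeta_l)}$-submodule $I'$ of $\bar I$. By Lemma \ref{irreducible}, $I'$ is $0$ or $\bar I$.
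\end{proof}

\begin{thm}\label{symmetric}
There is a totally real Galois number field $F$ such that $\Sym^{n-1}\rho_\lambda|_{G_{F'}}$ is automorphic whenever $F'\subset F$ and $\Gal(F/F')$ is soluble.
\end{thm}

\begin{proof}
Apply Theorem \ref{potential} to $r$, with $L$ containing $M$ and the field cut out by $\bar r$. Then
$$r|_{G_F}\cong\Ind_{FM}^F\big(W|_{G_{FM}}\otimes\theta_l|_{G_{FM}}\big)$$
is absolutely irreducible and automorphic. So $W|_{G_{FM}}$ is absolutely irreducible, and it is automorphic by parts (2) and (1) of Proposition \ref{basechange}. The extension $FM/F'$ is Galois and soluble, so part (3) completes the proof.
\end{proof}

\section{The Sato-Tate Conjecture}\label{satotate}

\subsection{}
The last step is the usual one, as in \cite{HSBT}. The irreducible representations of $U(2)_m$ are $R_{a,b}=\det^a\otimes\Sym^b\C^2$, for $0\leq a<m$ and $b\geq0$. For a finite set $S$ of primes containing those dividing $N$, put
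$$L^S(R_{a,b},s)=\prod_{q\notin S}\det\big(1-R_{a,b}(x_q)q^{-s}\big)^{-1}.$$
This converges for $\Re s>1$. Each factor is holomorphic and nonzero for $\Re s>0$, so the choice of $S$ does not affect the next statement.

\begin{thm}\label{analytic}
If $(a,b)\neq(0,0)$, then $L^S(R_{a,b},s)$ extends meromorphically to $\C$ and has no zero or pole with $\Re s\geq1$.
\end{thm}

\begin{proof}
For $b=0$ this is the Dirichlet $L$-function of the nontrivial character $\chi^a$. Let $b\geq1$, and take $l$ and $F$ as in section \ref{dimension} with $n=b+1$. Enlarge $S$ to contain $l$ and the primes which ramify in $F$. Brauer's theorem expresses the trivial character of $\Gal(F/\Q)$ as $\sum_je_j\Ind_{F_j}^\Q\psi_j$. Here $e_j\in\Z$, each $\Gal(F/F_j)$ is soluble, and $\psi_j$ is a character of degree one, which we view as a Hecke character of $F_j$.

By Theorem \ref{symmetric}, $\Sym^b\rho_\lambda|_{G_{F_j}}$ comes from a cuspidal representation of $\GL_n(\A_{F_j})$. Twist this by a power of $|\det|$ to obtain a unitary cuspidal representation $\pi_j$. At a place of residue degree $e$ over $q\notin S$, the Satake parameter of $\pi_j$ is $\Sym^b(x_q^e)$. Comparing Euler factors gives
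$$L^S(R_{a,b},s)=\prod_jL^S\big(\pi_j\otimes\psi_j\otimes(\chi^a\circ\Nm_{F_j/\Q}),s\big)^{e_j}.$$
As $n\geq2$, each $L$-function on the right is entire \cite{GJ}, and it has no zeros with $\Re s\geq1$ \cite{JS}.
\end{proof}

\begin{corollary}
The theorem stated in the introduction holds.
\end{corollary}

\begin{proof}
For non-CM $f$, Theorem \ref{analytic} is the hypothesis of Serre's equidistribution criterion \cite[Ch.~I, Appendix A.2]{Ser}. The local parameters of a CM form have zero monodromy operator, while the parameter of a twist of the Steinberg representation does not. So the second assertion is a special case of the first.
\end{proof}

\begin{thebibliography}{BLGGT}

\bibitem[ACa]{ACa} L.~A'Campo, \emph{Dwork motives, monodromy and potential automorphy}, arXiv:2407.16481.

\bibitem[AC]{AC} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989.

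\bibitem[BLGGT]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014), 501--609.

\bibitem[BLGHT]{BLGHT} T.~Barnet-Lamb, D.~Geraghty, M.~Harris and R.~Taylor, \emph{A family of Calabi-Yau varieties and potential automorphy II}, Publ. RIMS 47 (2011), 29--98.

\bibitem[DMOS]{DMOS} P.~Deligne, J.~Milne, A.~Ogus and K.~Shih, \emph{Hodge cycles, motives, and Shimura varieties}, Lecture Notes in Math. 900, 1982.

\bibitem[Gee]{Gee} T.~Gee, \emph{The Sato-Tate conjecture for modular forms of weight 3}, Doc. Math. 14 (2009), 771--800.

\bibitem[Ger]{Ger} D.~Geraghty, \emph{Modularity lifting theorems for ordinary Galois representations}, Math. Ann. 373 (2019), 1341--1427.

\bibitem[GJ]{GJ} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, 1972.

\bibitem[GHK]{GHK} R.~Guralnick, M.~Harris and N.~Katz, \emph{Automorphic realization of residual Galois representations}, J. Eur. Math. Soc. 12 (2010), 915--937.

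\bibitem[Har]{Har} M.~Harris, \emph{Potential automorphy of odd-dimensional symmetric powers of elliptic curves and applications}, in Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. 270, 2009, 1--21.

\bibitem[HSBT]{HSBT} M.~Harris, N.~Shepherd-Barron and R.~Taylor, \emph{A family of Calabi-Yau varieties and potential automorphy}, Ann. of Math. 171 (2010), 779--813.

\bibitem[JS]{JS} H.~Jacquet and J.~Shalika, \emph{A non-vanishing theorem for zeta functions of $\GL_n$}, Invent. Math. 38 (1976), 1--16.

\bibitem[McL]{McL} J.~McLaughlin, \emph{Some groups generated by transvections}, Arch. Math. 18 (1967), 364--368.

\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 181--194.

\bibitem[NT]{NT} J.~Newton and J.~Thorne, \emph{Symmetric power functoriality for holomorphic modular forms, I and II}, Publ. Math. IH\'ES 134 (2021), 1--116 and 117--152.

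\bibitem[Rib]{Rib} K.~Ribet, \emph{On $l$-adic representations attached to modular forms II}, Glasgow Math. J. 27 (1985), 185--194.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Tay]{Tay} R.~Taylor, \emph{Remarks on a conjecture of Fontaine and Mazur}, J. Inst. Math. Jussieu 1 (2002), 125--143.

\bibitem[Tho]{Tho} J.~Thorne, \emph{On the automorphy of $l$-adic Galois representations with small residual image}, with an appendix by R.~Guralnick, F.~Herzig, R.~Taylor and J.~Thorne, J. Inst. Math. Jussieu 11 (2012), 855--920.

\bibitem[Tsu]{Tsu} T.~Tsuji, \emph{$p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case}, Invent. Math. 137 (1999), 233--411.

\bibitem[Wei]{Wei} A.~Weil, \emph{Jacobi sums as ``Gr\"ossencharaktere''}, Trans. Amer. Math. Soc. 73 (1952), 487--495.

\bibitem[Wil]{Wil} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. 94 (1988), 529--573.

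\bibitem[Yam]{Yam} T.~Yamauchi, \emph{The residual monodromy for the Dwork family in even characteristic and its applications to Galois representations}, arXiv:2506.23938.

\end{thebibliography}

\end{document}
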